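\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumptions}
\newtheorem{remark}{Remark}

\title{A short proof of mass concentration\\
in a nonlocal model of clonal selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leukemic clones compete through a feedback signal which limits their
self-renewal. Busse, Gwiazda and Marciniak-Czochra described this competition by
two coupled integro-differential equations and showed that the population
concentrates on the clones of maximal self-renewal, while its total mass tends to
an equilibrium. We give a short, self-contained proof of their theorem. The mean
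self-renewal fraction is nondecreasing in time, and the known Lyapunov function of
the one-clone model can be normalised so that it decreases with the self-renewal
fraction. Evaluated at the current mean, it is therefore a Lyapunov functional for
the structured model itself. This one inequality yields both boundedness and
convergence of the masses. No preliminary bounds, persistence estimates or
perturbation results are needed. The proof also covers initial data in the space
of Radon measures.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the long-time behaviour of a model of clonal selection in
acute leukemias. The malignant cells of a patient belong to several clones, whose
proportions may change markedly between diagnosis and relapse \cite{Ding}.
Simulations of a multi-compartment model \cite{SBHM}, built on the feedback
mechanism of Ref.~\cite{MSHJW}, indicated that the outcome of the competition is
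decided by the self-renewal fraction, that is, by the probability that a daughter
cell remains able to divide.

Busse, Gwiazda and Marciniak-Czochra \cite{BGM} studied this effect for a continuum
of clones $x$. In their model, dividing cells of density $u_1$ proliferate at a
rate $p$. A fraction $a(x)s(t)$ of the progeny self-renews. The rest become mature
cells, of density $u_2$, which die at a rate $d$. The signal $s(t)$ is a decreasing
function of the total number of mature cells. The main theorem of Ref.~\cite{BGM}
states that both densities converge to stationary measures carried by the set on
which $a$ is maximal.

The difficult part of the theorem is the convergence of the total masses, which
solve a planar system with oscillatory dynamics. The proof in Ref.~\cite{BGM} first
bounds the masses from above and away from zero, by means of differential
inequalities for two auxiliary quotients. It then compares the densities at
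different points $x$. Next, the equations for the masses are treated as a vanishing
perturbation of the one-clone model, for which a Lyapunov function had been found
by Getto, Marciniak-Czochra, Nakata and Vivanco \cite{Getto}. This requires a
stability lemma, proved with truncations and generalised gradients. An estimate of
the Wasserstein distance completes the argument.

Later work has extended the model. For several maturation stages and
clone-dependent proliferation rates, the support of subsequential limits under a
rescaling of time was identified in Ref.~\cite{LMS}. For the model with mutations,
local stability of steady states was shown in Ref.~\cite{BCM}. Neither result gives
global convergence of the masses. In other selection models, convergence has been
obtained from entropy functionals \cite{JR,PT}, or from bounds on the masses
combined with the theory of asymptotically autonomous systems \cite{BDR}. The latter
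theory could replace the stability lemma of Ref.~\cite{BGM}, but it would still
require the preliminary bounds and a global analysis of the one-clone model.

The new element of the present proof is a functional which decreases along the
solutions of the structured system, so that there is no perturbation to control.
We evaluate the function of Ref.~\cite{Getto} at the \emph{current mean}
self-renewal fraction instead of the maximal one. That function is determined only
up to an additive term depending on the fraction, and we choose this term so that
the function decreases as the fraction grows. Since selection can only raise the
mean, the additional term in the time derivative has the right sign. Besides this,
we use the fact that the sum of the two equations is linear and free of the
feedback, which allows us to pass limits from one compartment to the other.

The remaining ingredients are known. The growth of the mean is Fisher's fundamental
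theorem of natural selection \cite{Fisher}. The normalised density and the change
of time are standard in selection theory \cite{Burger} and also appear in
\cite[Section~6]{BGM}. We further use Laplace's method and the elementary lemmas of
Barb\u{a}lat \cite{Barbalat} and Scheff\'e \cite{Scheffe}. All of these are proved
where they are needed.

Section~\ref{sec:main} contains the theorem and the steps of its proof.
Concentration is proved in Section~\ref{sec:conc}, convergence of the masses in
Section~\ref{sec:mass}, and the theorem itself in Section~\ref{sec:conv}.
Section~\ref{sec:measures} treats measure-valued data, and
Section~\ref{sec:disc} discusses the scope of the method. The flat metric is
recalled in the Appendix.

\section{Main results}\label{sec:main}

Let $\Omega\subset\R$ be nonempty, open and bounded. The model reads
\begin{equation}\label{sys}
\begin{aligned}
\partial_t u_1(t,x)&=\Big(\frac{2a(x)}{1+K\rho_2(t)}-1\Big)p\,u_1(t,x),\\
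\partial_t u_2(t,x)&=2\Big(1-\frac{a(x)}{1+K\rho_2(t)}\Big)p\,u_1(t,x)-d\,u_2(t,x),
\end{aligned}
\end{equation}
with $u_i(0,\cdot)=u_i^0$ and $\rho_i(t)=\int_\Omega u_i(t,x)\,\D x$ for $i=1,2$.
We write
\[
\bar a=\max_{\overline\Omega}a,\qquad
\Omega_a=\{x\in\overline\Omega:\ a(x)=\bar a\},\qquad
\bar\rho_1=\frac dp\,\frac{2\bar a-1}{K},\qquad
\bar\rho_2=\frac{2\bar a-1}{K},
\]
and work under the hypotheses of Ref.~\cite{BGM}.

\begin{assumption}\label{ass}\leavevmode
\begin{itemize}
\item[(i)] The function $a:\overline\Omega\to(0,1)$ is continuous.
\item[(ii)] The constants $p$, $d$, $K$ are positive.
\item[(iii)] The data $u_1^0,u_2^0$ belong to $L^1(\Omega)$ and are positive a.e.
\item[(iv)] The set $\Omega_a$ is a single point, or it has positive Lebesgue
measure in $\Omega$.
\end{itemize}
\end{assumption}

System \eqref{sys} has a unique solution in
$C^1([0,\infty),L^1(\Omega)\times L^1(\Omega))$. Indeed, with $|\rho_2|$ in place of
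$\rho_2$, the right-hand side is locally Lipschitz and grows at most linearly, so
the Picard--Lindel\"of theorem gives a global solution. Solving the first equation
for $u_1$, and then the second for $u_2$ by variation of constants, shows that both
are positive, so the modification has no effect. The same formulas give
representatives which are $C^1$ in $t$ for a.e.\ $x$. Pointwise statements refer to
these representatives.

\begin{theorem}[{cf.\ \cite[Theorem~1]{BGM}}]\label{thm:main}
Under Assumptions~\ref{ass}, the solution of \eqref{sys} converges, as
$t\to\infty$, to a stationary pair of measures supported in $\Omega_a$. More
precisely, the following holds for $i=1,2$.
\begin{itemize}
\item[(i)] If $\bar a>\frac12$ and $\Omega_a=\{\bar x\}$, then
$u_i(t,x)\,\D x\to\bar\rho_i\,\delta_{\bar x}$ in the flat metric.
\item[(ii)] If $\bar a>\frac12$ and $\Omega_a$ has positive measure, then
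\[
u_i(t,\cdot)\to\bar\rho_i\,\bar\pi\quad\text{a.e.\ and in }L^1(\Omega),
\qquad\text{where}\quad
\bar\pi=\frac{u_1^0\,\mathbf 1_{\Omega_a}}{\int_\Omega u_1^0\,\mathbf 1_{\Omega_a}\,\D x}.
\]
\item[(iii)] If $\bar a\le\frac12$, then $u_i(t,\cdot)\to0$ a.e.\ and in
$L^1(\Omega)$.
\end{itemize}
\end{theorem}

\begin{remark}
Part (ii) corrects the formula printed in the arXiv version of Ref.~\cite{BGM}. The
factor $u_1^0|\Omega_a|$ in the constants there has to be read as the integral of
$u_1^0$ over $\Omega_a$, and the limit of $u_2$ is a multiple of
$u_1^0\mathbf 1_{\Omega_a}$, not of $u_2^0\mathbf 1_{\Omega_a}$. For example, if
$\Omega=(0,1)$ and $a\equiv\bar a>\frac12$, then
\[
u_1=2\bar\rho_1x,\qquad u_2=\bar\rho_2\big(2x+(1-2x)e^{-dt}\big)
\]
solves \eqref{sys}. Here $u_2^0$ is constant, but the limit of $u_2$ is not.
\end{remark}

Replacing $u_i$ by $Ku_i$, \emph{we assume from now on that $K=1$}. Put $b=2a-1$
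and $\bar b=2\bar a-1<1$, so that $\bar\rho_2=\bar b$ and $\bar\rho_1=d\bar b/p$.
The proof has three steps.

\medskip\noindent
\emph{Step 1. Passing limits between the compartments.}
The sum of the equations in \eqref{sys} is $\partial_t(u_1+u_2)=pu_1-du_2$. Hence
the next lemma applies to the masses $(\rho_1,\rho_2)$, to the integrals of
$(u_1,u_2)$ against any bounded function, and to $(u_1(\cdot,x),u_2(\cdot,x))$ for
a.e.\ $x$.

\begin{lemma}\label{lem:linear}
Let $f,g\in C^1([0,\infty))$ satisfy $(f+g)'=pf-dg$, and let $\ell\in\R$.
\begin{itemize}
\item[(i)] If $f\to\ell$, then $g\to p\ell/d$.
\item[(ii)] If $g\to\ell$ and $f$ is bounded, then $f\to d\ell/p$.
\end{itemize}
\end{lemma}

\noindent
\emph{Step 2. Concentration of the normalised density.}
Define
\[
S(t)=\int_0^t\frac{p\,\D\tau}{1+\rho_2(\tau)},\qquad
\pi(t,x)=\frac{u_1(t,x)}{\rho_1(t)},\qquad
\beta(t)=\int_\Omega b(x)\,\pi(t,x)\,\D x .
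\]
Thus $(1+\beta)/2$ is the mean self-renewal fraction of the dividing cells. The
first equation of \eqref{sys} gives
\begin{equation}\label{explicit}
u_1=u_1^0\,e^{2aS-pt},\qquad
\pi=\frac{u_1^0\,e^{-(\bar b-b)S}}{\int_\Omega u_1^0\,e^{-(\bar b-b)S}\,\D x}.
\end{equation}

\begin{lemma}\label{lem:conc}
Let Assumptions~\ref{ass}\,(i)--(iii) hold. Then, as $t\to\infty$,
\begin{itemize}
\item[(i)] $S(t)\to\infty$;
\item[(ii)] $\int_\Omega\psi\,\pi\,\D x\to0$ for every $\psi\in C(\overline\Omega)$
which vanishes on $\Omega_a$;
\item[(iii)] $\beta(t)\to\bar b$, and $0\le\beta'\le p$ at all times.
\end{itemize}
\end{lemma}

\noindent
Lemmas~\ref{lem:linear} and~\ref{lem:conc} are proved in Section~\ref{sec:conc}.

\medskip\noindent
\emph{Step 3. Convergence of the masses.}

\begin{theorem}[{cf.\ \cite[Theorem~2]{BGM}}]\label{thm:mass}
Let Assumptions~\ref{ass}\,(i)--(iii) hold and let $\bar a>\frac12$. Then
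$\rho_i(t)\to\bar\rho_i$ as $t\to\infty$, for $i=1,2$.
\end{theorem}

\noindent
This is the main step. It is carried out in Section~\ref{sec:mass}.

\section{Proof of mass concentration}\label{sec:conc}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
The sum $z=f+g$ satisfies both $z'+dz=(p+d)f$ and $z'-pz=-(p+d)g$. In case (i) we
integrate the first equation from $0$ to $t$. In case (ii) the function $z$ is
bounded, so we may integrate the second one from $t$ to $\infty$. This gives,
respectively,
\[
z(t)=e^{-dt}z(0)+(p+d)\int_0^te^{-d\tau}f(t-\tau)\,\D\tau,\qquad
z(t)=(p+d)\int_0^\infty e^{-p\tau}g(t+\tau)\,\D\tau .
\]
By dominated convergence, $z$ tends to $\ell+p\ell/d$ in case (i) and to
$\ell+d\ell/p$ in case (ii).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
(i) Suppose that the increasing function $S$ is bounded. Then $\rho_1\to0$ by
\eqref{explicit}, and $\rho_2\to0$ by Lemma~\ref{lem:linear}\,(i). Hence $S'\to p$,
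a contradiction.

(ii) Let $\delta>0$. The compact set $\{|\psi|\ge\delta\}$ does not meet
$\Omega_a$, so $\bar b-b\ge2\varepsilon$ on it for some $\varepsilon>0$. The set
$\{x\in\Omega:\ \bar b-b(x)<\varepsilon\}$ is open and nonempty, so the integral $m$
of $u_1^0$ over it is positive. The denominator in \eqref{explicit} is at least
$me^{-\varepsilon S}$, and therefore
\[
\int_\Omega|\psi|\,\pi\,\D x\le
\delta+\frac{\|\psi\|_\infty\,\rho_1(0)}{m}\,e^{-\varepsilon S(t)} .
\]
Let first $t\to\infty$ and then $\delta\to0$.

(iii) Part (ii) with $\psi=\bar b-b$ gives $\beta\to\bar b$. By \eqref{explicit},
$\partial_t\pi=S'(b-\beta)\pi$, whence
\[
\beta'=S'\int_\Omega(b-\beta)^2\,\pi\,\D x .
\]
This lies in $[0,p]$, because $0<S'\le p$ and $|b|\le1$.
\end{proof}

\section{Proof of convergence of the total mass}\label{sec:mass}

Integration of \eqref{sys} over $\Omega$ gives
\begin{equation}\label{masses}
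\rho_1'=p\,\frac{\beta-\rho_2}{1+\rho_2}\,\rho_1,\qquad
\rho_2'=p\,\frac{1-\beta+2\rho_2}{1+\rho_2}\,\rho_1-d\rho_2 .
\end{equation}
For $r_1>0$, $r_2\ge0$ and $0<q<1$, we define
\begin{equation}\label{V}
V(r_1,r_2,q)=\frac{r_1}{q}-\frac dp\ln r_1
+\int_0^{r_2}\frac{\eta-q}{q\,(1-q+2\eta)}\,\D\eta .
\end{equation}
For fixed $q$, this is the function of Ref.~\cite{Getto}, up to the factor $d$ and
an additive term depending on $q$. The purpose of the normalisation \eqref{V} is
that $V$ decreases in $q$:
\begin{equation}\label{Vq}
\partial_qV=-\frac{r_1}{q^2}
-\int_0^{r_2}\frac{(\eta-q)^2+\eta(1+\eta)}{q^2\,(1-q+2\eta)^2}\,\D\eta<0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
By Lemma~\ref{lem:conc}\,(iii), there is a time $t_0$ such that
$0<\beta(t)\le\bar b<1$ for $t\ge t_0$. For such $t$, put
\[
E(t)=V\big(\rho_1(t),\rho_2(t),\beta(t)\big),\qquad w(t)=\rho_2(t)-\beta(t).
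\]
Equations \eqref{masses} yield
\[
\partial_{r_1}V\,\rho_1'=-\frac{p\,w\rho_1}{\beta(1+\rho_2)}+\frac{d\,w}{1+\rho_2},
\qquad
\partial_{r_2}V\,\rho_2'=\frac{p\,w\rho_1}{\beta(1+\rho_2)}
-\frac{d\,w\rho_2}{\beta(1-\beta+2\rho_2)} .
\]
The terms containing $\rho_1$ cancel in the sum. The other two are combined by the
identity $\rho_2(1+\rho_2)-\beta(1-\beta+2\rho_2)=w\,(1-\beta+\rho_2)$. Since
$\partial_qV\,\beta'\le0$ by \eqref{Vq} and Lemma~\ref{lem:conc}\,(iii), we obtain
\begin{equation}\label{key}
E'\le-\frac{d\,w^2}{1+\rho_2}\cdot\frac{1-\beta+\rho_2}{\beta\,(1-\beta+2\rho_2)}
\le-\frac d2\,\frac{w^2}{1+\rho_2}.
\end{equation}

It follows from \eqref{Vq} and \eqref{key} that
\[
V\big(\rho_1(t),\rho_2(t),\bar b\big)\le E(t)\le E(t_0).
\]
The left-hand side is a function of $\rho_1$ plus a function of $\rho_2$. Each of
the two is bounded below and tends to $+\infty$ with its argument; for the second
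one, note that the integrand in \eqref{V} tends to $1/(2\bar b)$ as
$\eta\to\infty$. Hence $\rho_1$ and $\rho_2$ are bounded and $E$ is bounded below.
Integrating \eqref{key}, we find $\int_{t_0}^\infty w^2\,\D t<\infty$.

The derivative $w'$ is bounded, by \eqref{masses} and
Lemma~\ref{lem:conc}\,(iii). Thus $(w^3)'=3w^2w'$ is integrable on $(t_0,\infty)$,
so $w$ has a limit. This limit is zero because $w^2$ is integrable. Consequently
$\rho_2\to\bar b=\bar\rho_2$, and Lemma~\ref{lem:linear}\,(ii) gives
$\rho_1\to d\bar b/p=\bar\rho_1$.
\end{proof}

\begin{remark}
For constant $\beta$, the derivative $E'$ vanishes on the whole line
$\rho_2=\beta$. The Lyapunov function is therefore not strict in the sense required
by the stability lemma of \cite[Section~4]{BGM}. Here the limit of $\rho_1$ is
supplied by Lemma~\ref{lem:linear} instead. We also need no bound on
$u_1^0/u_2^0$, which enters the estimates of \cite[Section~3.1]{BGM}.
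\end{remark}

\section{Proof of the convergence result}\label{sec:conv}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Put $I_i(t)=\int_\Omega|x-\bar x|\,u_i(t,x)\,\D x$. Since $u_1=\rho_1\pi$ and
$\rho_1$ is bounded, Lemma~\ref{lem:conc}\,(ii) gives $I_1\to0$. Then $I_2\to0$ by
Lemma~\ref{lem:linear}\,(i). Every test function $\psi$ of the flat metric (see the
Appendix) satisfies
\begin{equation}\label{flat}
\Big|\int_\Omega\psi\,u_i\,\D x-\bar\rho_i\,\psi(\bar x)\Big|
\le I_i(t)+|\rho_i(t)-\bar\rho_i| .
\end{equation}
The right-hand side does not depend on $\psi$ and tends to zero by
Theorem~\ref{thm:mass}.

(ii) As $S\to\infty$, formula \eqref{explicit} and dominated convergence give
$\pi\to\bar\pi$ a.e. Hence $u_1\to\bar\rho_1\bar\pi$ a.e.\ by
Theorem~\ref{thm:mass}, and $u_2\to\bar\rho_2\bar\pi$ a.e.\ by
Lemma~\ref{lem:linear}\,(i). Finally,
\[
\|u_i-\bar\rho_i\bar\pi\|_{L^1(\Omega)}
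=\rho_i-\bar\rho_i+2\int_\Omega(\bar\rho_i\bar\pi-u_i)^+\,\D x\to0,
\]
because the last integrand is dominated by $\bar\rho_i\bar\pi$.

(iii) Now $b\le0$, so $u_1$ is nonincreasing in $t$ and $\rho_1$ has a limit
$\ell\ge0$. By Lemma~\ref{lem:linear}\,(i), $\rho_2\to p\ell/d$. By \eqref{masses},
\[
(\ln\rho_1)'\le-\frac{p\,\rho_2}{1+\rho_2}.
\]
If $\ell$ were positive, the right-hand side would have a negative limit, which
would force $\rho_1\to0$. Hence $\ell=0$, and both components tend to zero in
$L^1(\Omega)$. By monotonicity $u_1\to0$ a.e., and then $u_2\to0$ a.e.\ by
Lemma~\ref{lem:linear}\,(i).

It remains to check that the limits are stationary. This is clear in case (iii). In
cases (i) and (ii), the limit $(\mu_1,\mu_2)$ is carried by $\Omega_a$, where
$2a/(1+\bar\rho_2)=1$. The right-hand sides of \eqref{sys} thus reduce to $0$ and
$p\mu_1-d\mu_2$, and the latter vanishes since $p\bar\rho_1=d\bar\rho_2$.
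\end{proof}

\section{Extension to initial data in the space of Radon measures}
\label{sec:measures}

Let $X$ be a compact metric space and let $a:X\to(0,1)$ be continuous. Consider
\eqref{sys} for measures $\mu_i(t)$ on $X$, with $\rho_i(t)=\mu_i(t)(X)$ and finite
nonnegative initial data $\mu_1^0\ne0$ and $\mu_2^0$. Let $\bar a$ be the maximum of
$a$ on $\operatorname{supp}\mu_1^0$, and let $\Omega_a$ be the subset of
$\operatorname{supp}\mu_1^0$ on which it is attained.

\begin{corollary}
The following holds for $i=1,2$, as $t\to\infty$. If $\bar a\le\frac12$, then
$\rho_i\to0$. If $\bar a>\frac12$, then $\rho_i\to\bar\rho_i$, and moreover:
\begin{itemize}
\item[(i)] if $\Omega_a=\{\bar x\}$, then $\mu_i(t)\to\bar\rho_i\delta_{\bar x}$ in
the flat metric;
\item[(ii)] if $\mu_1^0(\Omega_a)>0$, then
$\mu_i(t)\to\bar\rho_i\,\mathbf 1_{\Omega_a}\mu_1^0/\mu_1^0(\Omega_a)$ in total
variation.
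\end{itemize}
\end{corollary}

\begin{proof}
Write the measures as densities with respect to $\mu_1^0+\mu_2^0$, and use this
measure in place of $\D x$ and the distance in $X$ in place of $|x-\bar x|$. By
\eqref{explicit}, $\mu_1(t)$ is carried by $\operatorname{supp}\mu_1^0$, so the sets
in the proof of Lemma~\ref{lem:conc}\,(ii) may be taken inside this support. Strict
positivity of the data was used only to obtain $\rho_1>0$ and $m>0$. The first
follows from $\mu_1^0\neq0$ and the second from the definition of the support. The
rest of Sections~\ref{sec:conc}--\ref{sec:conv} is unchanged.
\end{proof}

\section{Discussion}\label{sec:disc}

In this model, selection acts on the total masses only through the mean
self-renewal fraction. Inequality \eqref{key} shows that the growth of this mean
works in the same direction as the damping in the one-clone model. The speed of
selection therefore plays no role in the proof. For the same reason,
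Theorem~\ref{thm:mass} holds for an arbitrary set $\Omega_a$, and
Assumptions~\ref{ass}\,(iv) serve only to identify the distribution of the limit
mass.

The argument relies on the clones sharing the rates $p$ and $d$, and on the absence
of mutations, which could lower the mean. It does not settle the question of global
convergence in the extended models of Refs.~\cite{LMS,BCM}.

\section{Appendix}

The flat metric, or bounded Lipschitz distance, of two finite measures on
$\overline\Omega$ is
\[
\rho_F(\mu,\nu)=\sup\Big\{\int_{\overline\Omega}\psi\,\D(\mu-\nu):\
\|\psi\|_\infty\le1,\ \operatorname{Lip}\psi\le1\Big\}.
\]
The same formula is used on $X$. Estimate \eqref{flat} follows from
$|\psi(x)-\psi(\bar x)|\le|x-\bar x|$ and $|\psi(\bar x)|\le1$.

Ref.~\cite{BGM} uses test functions $\psi\in C^1(\Omega)$ with $|\psi|\le1$ and
$|\psi'|\le1$. On an interval this gives the same distance. For a disconnected
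$\Omega$ and $\bar x\in\Omega$, such functions satisfy
$|\psi(x)-\psi(\bar x)|\le C|x-\bar x|$ with
$C=\max\{1,2/\operatorname{dist}(\bar x,\partial\Omega)\}$, so \eqref{flat} holds
with $CI_i$ in place of $I_i$.

\end{document}
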